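\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pout}{P_{\mathrm{out}}}

\title{The Optimal Rate-Reliability Tradeoff of MIMO-OFDM and
Cooperative-Relay Channels with Continuous Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal high-SNR tradeoff between rate and error probability is
determined for the Rayleigh MIMO-OFDM channel with an arbitrary
compactly supported power delay profile or scattering function, for all
numbers of antennas. Such a channel has infinitely many paths and
infinite diversity. At multiplexing gain $r$, the least error probability
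over a frequency-selective channel satisfies
\[
-\log P_e\ \sim\ \frac{n_tn_r}{4}
\Bigl(1-\frac{r}{\min(n_t,n_r)}\Bigr)^{2}
\frac{(\log\rho)^2}{\log\log\rho},
\]
whatever the shape of the profile. A cubic law holds when the channel is
also time-selective, and a general formula covers every bounded delay
profile with infinite support.

Explicit division-algebra codes are shown to attain the tradeoff. The
tradeoff is also found for the cooperative-relay network of any size with
equally many antennas at all nodes. There the half-duplex constraint
turns out to cost nothing.
\end{abstract}

\section{Introduction}

An approximately universal code fails essentially only when the channel
is in outage, whatever the fading law may be \cite{TV}. Elia and Kumar
\cite{EK} proved that division-algebra codes for the parallel channel
have this property. They concluded that these codes attain the
diversity-multiplexing gain tradeoff (DMT) \cite{ZT} of every MIMO-OFDM
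channel. This leaves open how reliable such a channel actually is.

The answers in the literature concern channels with finitely many paths,
or more generally a covariance of finite rank. A physical channel is
usually described by a power delay profile or a scattering function.
Its covariance then has infinite rank, and its diversity grows without
bound with the number of tones. This paper finds the law that replaces
the DMT for these channels.

The following assumptions are in force throughout.
\begin{itemize}
\item Fading is Rayleigh, independent across antenna pairs, and
stationary in frequency (and in time, where applicable).
\item Delays and Doppler shifts are bounded.
\item The band, and the time window if there is one, do not change with
the SNR $\rho$.
\item The receiver knows the channel and the transmitter does not. Noise
samples are i.i.d.\ $\mathbb{C}\mathcal{N}(0,1)$.
\end{itemize}

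\section{The Selective-Fading Channel}\label{sec:channel}

\subsection{Notation and the Received Signal}

Put $n=\min(n_t,n_r)$ and $m=\max(n_t,n_r)$. Logarithms are natural, and
\[
K=\frac{\log\rho}{\log\log\rho}.
\]
We write $C$ and $c$ for positive constants that do not depend on $\rho$.

Let $D=1$ for a channel that is selective in frequency only, or in time
only, and $D=2$ for a doubly selective channel. Units are chosen so that
the band, or the time-frequency window, is $[0,1]^D$. The
\emph{scattering measure} $\mu$ is a probability measure on $\R^D$
supported in $[-R,R]^D$, where $R\ge1$. Let $g$ be the zero-mean
circularly symmetric Gaussian process with
\[
\E\, g(x)\overline{g(x')}=\int e^{\imath(x-x')\cdot\tau}\,d\mu(\tau).
\]
The entries of the $(n_r\times n_t)$ matrix $H(x)$ are independent copies
of $g$. We assume that one of the following holds:
\begin{itemize}
\item[(A)] $D=1$ and the support of $\mu$ is infinite;
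\item[(B)] $\mu$ has a nonzero absolutely continuous part.
\end{itemize}
Every channel with a power delay profile or scattering function, with or
without additional discrete paths, satisfies (B).

The tones $x_q$ are the $Q=Q_1\cdots Q_D$ points of the grid
$\prod_j\{0,1/Q_j,\dots,(Q_j-1)/Q_j\}$. Each tone is used $T$ times:
\[
Y_q=H(x_q)X_q+W_q,\qquad X_q\in\C^{n_t\times T}.
\]
A code of multiplexing gain $r$ has at least $\rho^{rQT}$ equally likely
codewords, and the average of $\sum_q\|X_q\|_F^2$ is at most $\rho QT$.
The number of tones grows with the SNR, in such a way that
\begin{equation}\label{eq:tones}
Q_j/K\to\infty\quad(1\le j\le D),\qquad Q=\rho^{o(1)}.
\end{equation}

Let $\nu$ be the uniform probability measure on the tones, and put
\[
I(H)=\int\log\det\bigl(I+\rho H(x)H(x)^\dagger\bigr)\,d\nu(x),\qquad
\Pout(r)=\Pr\bigl(I(H)<r\log\rho\bigr).
\]
In statements about $\Pout$, the measure $\nu$ may also be Lebesgue
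measure on $[0,1]^D$. This is the case of a continuous band.

\subsection{The Tradeoff}

Order the multi-indices $\alpha\in\mathbb{N}^D$ by total degree
$|\alpha|$ and then lexicographically, and denote this order by $\prec$.
Gram--Schmidt orthogonalization of the monomials in $L^2(\mu)$ gives
polynomials $P_\alpha=\tau^\alpha+(\text{earlier monomials})$. Their
norms $h_\alpha$ are positive under (A) or (B). Define
\[
a_\alpha=\frac{h_\alpha}{\alpha!},\qquad
S(y)=\sum_\alpha\log^+\bigl(\rho^{\,y}a_\alpha^2\bigr).
\]
The function $S$ is convex and nondecreasing in $y$.

\begin{theorem}\label{thm:main}
Fix $0<r<n$, put $y=1-r/n$, and fix $0<\epsilon<y$. For all large $\rho$
the following hold.
\begin{enumerate}
\item[(a)] $\exp\{-mn\,S(y+\epsilon)\}\le\Pout(r)\le
\exp\{-(1-\epsilon)\,mn\,S(y-\epsilon)\}$.
\item[(b)] Every code of multiplexing gain $r$, with any $T$, has
$P_e\ge\exp\{-mn\,S(y+\epsilon)\}$.
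\item[(c)] The code of Section~\ref{sec:codes}, which has $T=n_t$ and does
not depend on $\mu$, has
$P_e\le\exp\{-(1-\epsilon)\,mn\,S(y-\epsilon)\}$.
\end{enumerate}
Under (B), both $-\log\Pout(r)$ and minus the logarithm of the least
error probability are asymptotic to
\begin{equation}\label{eq:law}
\frac{n_tn_r}{2^D\,(D+1)!}\Bigl(1-\frac rn\Bigr)^{D+1}
\frac{(\log\rho)^{D+1}}{(\log\log\rho)^{D}}.
\end{equation}
\end{theorem}

Expression \eqref{eq:law} does not involve the shape of the profile, the
delay or Doppler spread, or the bandwidth. Part (a) says that, to leading
order in the exponent, a MIMO outage at gain $r$ is as rare as
simultaneous outages of all $n_tn_r$ scalar links at gain $r/n$. This is
false under flat fading, where it would give diversity $m(n-r)$ in place
of $(m-r)(n-r)$.

For $L$ taps, the DMT was found by Grokop and Tse \cite{GT} in the scalar
case. Medles and Slock \cite{MS,Sl} gave the MIMO curve through the points
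$(r,(mL-r)(n-r))$. Coronel and B\"olcskei \cite{CB} obtained the same
curve as their Jensen bound for a covariance of rank $L$; see also
\cite{MB}. These results let $\rho\to\infty$ with $L$ fixed. They do not
give Theorem~\ref{thm:main}, because here the number of relevant fading
modes grows with $\rho$ and their powers range over all scales down to the
noise level. That rank truncation and the high-SNR limit do not commute
has been noted for scalar channels in \cite{Sh}.

For a single band-limited process, small-ball exponents of the order in
\eqref{eq:law} with $D=1$ are known \cite{AILZ}. Sums like $S$ also govern
hole probabilities of random entire functions \cite{Ni}. The new part is
the matrix upper bound in (a). A determinant can be small through
cancellation while its entries are not small, and one must show that this
is never much more likely than a fade of all the entries.

\subsection{A Series Expansion of the Fading Process}

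The polynomials $p_\alpha=P_\alpha/h_\alpha$ form an orthonormal basis of
$L^2(\mu)$. By Parseval's identity we may therefore write
\[
g(x)=\sum_\alpha\xi_\alpha\varphi_\alpha(x),\qquad
\varphi_\alpha(x)=\int e^{\imath x\cdot\tau}p_\alpha(\tau)\,d\mu(\tau),
\]
with $\xi_\alpha$ i.i.d.\ $\mathbb{C}\mathcal{N}(0,1)$. Expanding the
exponential and using orthogonality gives
\begin{equation}\label{eq:triangular}
\varphi_\alpha(x)=\imath^{|\alpha|}a_\alpha x^\alpha
+(\text{terms in }x^\beta\text{ with }\beta\succ\alpha),
\end{equation}
\begin{equation}\label{eq:growth}
|\varphi_\alpha(x)|\le\sum_{k\ge|\alpha|}\frac{(DRs)^k}{k!}
\qquad\text{for }x\in\C^D,\ \max_j|x_j|\le s.
\end{equation}

\begin{lemma}\label{lem:basis}
Let $e_1$ be the first unit multi-index.
\begin{enumerate}
\item[(i)] $a_0=1$, \ $a_\alpha\le(DR)^{|\alpha|}/|\alpha|!$, \ and \
$a_{\alpha+e_1}\le Ra_\alpha$.
\item[(ii)] Under (B), $a_\alpha\ge c^{|\alpha|+1}/|\alpha|!$.
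\item[(iii)] $\sup_{[0,1]^D}|\varphi_\alpha|\le C^{|\alpha|+1}a_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $h_\alpha$ is the least norm of a polynomial with leading
term $\tau^\alpha$. Testing with $\tau^\alpha$ and with $\tau_1P_\alpha$
gives $h_\alpha\le R^{|\alpha|}$ and $h_{\alpha+e_1}\le Rh_\alpha$. Also
$|\alpha|!\le D^{|\alpha|}\alpha!$.

(ii) There is a set of positive volume on which $\mu$ dominates a positive
multiple of Lebesgue measure. By Chebyshev's inequality,
$|P_\alpha|\le Ch_\alpha$ on at least half of that set. The Remez
inequality \cite{BG} says that a polynomial of degree $k$ bounded by $1$
on a subset of a cube of given relative volume is bounded by $C^k$ on the
cube. Its coefficients are then at most $C^k$ as well, for a larger $C$.
Since $P_\alpha$ has a coefficient equal to $1$, we get
$h_\alpha\ge c^{|\alpha|+1}$.

(iii) Under (B) this follows from \eqref{eq:growth} and (ii). Under (A),
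interpolate $f(\tau)=e^{\imath x\tau}$ at the real zeros
$t_1,\dots,t_k$ of $P_k$. The interpolant has degree less than $k$, so it
is orthogonal to $p_k$. The remainder is
$P_k(\tau)f[t_1,\dots,t_k,\tau]$, and the divided difference has modulus
at most $|x|^k/k!$. Hence $|\varphi_k(x)|\le h_k/k!=a_k$ on $[0,1]$.
\end{proof}

We record some consequences. Since $K\log K\sim\log\rho$, part (i) shows
that for $0<y\le1$ and large $\rho$, only indices with $|\alpha|\le K$
contribute to $S(y)$. In particular $S(y)=O(K^D\log\rho)$. Since every
$a_\alpha$ is positive, $S(y)/\log\rho\to\infty$.

Under (B) we have $\log(1/a_\alpha)=|\alpha|\log|\alpha|+O(|\alpha|+1)$.
An index with $|\alpha|=uK$ thus contributes
$(y-2u+o(1))^+\log\rho$, and so for every fixed $y>0$
\begin{equation}\label{eq:Sasym}
S(y)\sim K^D\log\rho\int_0^{y/2}(y-2u)\frac{u^{D-1}}{(D-1)!}\,du
=\frac{y^{D+1}}{2^D(D+1)!}\,K^D\log\rho .
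\end{equation}
Therefore \eqref{eq:law} follows from (a)--(c) on letting $\epsilon\to0$.

From now on put
\[
d=\lceil4nK\rceil,
\]
so that $C^d=\rho^{o(1)}$ and $d!=\rho^{4n+o(1)}$.

\section{The Probability of Outage}\label{sec:outage}

\subsection{A Fade of All the Links}\label{sec:converse}

\begin{lemma}\label{lem:ball}
Fix $0<z<1$ and $\delta>0$. For large $\rho$,
\[
\Pr\Bigl(\sup_{[0,1]^D}|g|^2\le\rho^{-z}\Bigr)
\ge\tfrac14\rho^{\delta}\exp\{-S(z+3\delta)\}.
\]
\end{lemma}

\begin{proof}
Impose the independent conditions
\[
|\xi_\alpha|^2\le u_\alpha:=\rho^{-z-\delta}a_\alpha^{-2}
\quad(|\alpha|\le d),\qquad
|\xi_\alpha|\le\rho(1+|\alpha|)\quad(|\alpha|>d).
\]
By Lemma~\ref{lem:basis}(iii), the terms with $|\alpha|\le d$ contribute
at most $\rho^{-(z+\delta)/2+o(1)}$ to $|g|$. By \eqref{eq:growth}, the
others contribute at most
$\rho\sum_{k>d}(k+1)^{D+1}(DR)^k/k!=\rho^{1-4n+o(1)}$. So the conditions
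imply the event in the lemma.

Suppose that $|\alpha|\le d$ and $u_\alpha\le\rho^\delta$, which includes
$\alpha=0$. Then $V_\alpha=\rho^{z+3\delta}a_\alpha^2\ge\rho^\delta$, and
the condition on $\xi_\alpha$ has probability
\[
1-e^{-u_\alpha}\ge\tfrac12\min(u_\alpha,1)\ge\rho^\delta/(2V_\alpha).
\]
Here $\log V_\alpha$ is a term of $S(z+3\delta)$. All the remaining
conditions hold together with probability at least $1/2$. Multiplying
these bounds proves the lemma.
\end{proof}

Choose $0<\delta<\min(\epsilon/4,\,r/n)$. Consider the event that every
entry of $H$ has squared modulus at most $\rho^{-y-\delta}$ throughout
$[0,1]^D$. By Lemma~\ref{lem:ball}, its probability is at least
$(\rho^\delta/4)^{mn}\exp\{-mnS(y+\epsilon)\}$. On this event
\[
I(H)\le n\log\bigl(1+mn\rho^{1-y-\delta}\bigr)
=(r-n\delta+o(1))\log\rho .
\]
This proves the lower bound in Theorem~\ref{thm:main}(a).

By concavity of the logarithm and the power constraint, the same quantity
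bounds the mutual information per tone and per use for every code. Fano's
inequality then makes the conditional error probability at least
$n\delta/(2r)$. This proves Theorem~\ref{thm:main}(b).

\subsection{A Comparison Inequality}

Assign an integer weight $\omega_l$ to each coordinate $\xi_l$ of $\C^J$.
The weight of a monomial is the sum of the weights of its factors. The
\emph{initial form} $\operatorname{in}P$ of a nonzero polynomial $P$ is
the sum of its terms of least weight.

\begin{lemma}\label{lem:compare}
Let $\xi$ be a standard complex Gaussian vector, and let $P_1,\dots,P_M$
be nonzero homogeneous polynomials. Then
\[
\E\prod_{j}\frac1{1+|P_j(\xi)|^2}\ \le\
\E\prod_{j}\frac1{1+|\operatorname{in}P_j(\xi)|^2}.
\]
\end{lemma}

We use the following theorem of Berndtsson \cite[Theorem 1.1]{Be}. Let
$\phi(t,\xi)$ be plurisubharmonic on $\C\times\C^J$. Let $B_t$ be the
Bergman kernel of the space of entire functions of $\xi$ that are square
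integrable against $e^{-\phi(t,\cdot)}$. Then $\log B_t(0,0)$ is
subharmonic in $t$, or identically $-\infty$. Degenerations of the kind
used below are familiar from the study of singularity exponents
\cite{DK}. What matters here is that the inequality has no constant, since
the number of variables will grow with $\rho$.

\begin{proof}
Let $w_j$ be the weight of $\operatorname{in}P_j$, and put
\[
P_j(t,\xi)=t^{-w_j}P_j(t^{\omega_1}\xi_1,\dots,t^{\omega_J}\xi_J).
\]
This is a polynomial in $(t,\xi)$. It equals $P_j$ at $t=1$ and
$\operatorname{in}P_j$ at $t=0$. The function
\[
\phi(t,\xi)=\|\xi\|^2+\sum_j\log\bigl(1+|P_j(t,\xi)|^2\bigr)
\]
is plurisubharmonic, and by homogeneity it is invariant under
$\xi\mapsto e^{\imath\theta}\xi$. Hence the constant functions are
orthogonal to the functions that vanish at $0$, and
$B_t(0,0)=1/\int e^{-\phi(t,\xi)}d\xi$.

It follows that $u(t)=-\log\int e^{-\phi(t,\xi)}d\xi$ is subharmonic. For
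$|t|=1$ the substitution $\xi_l\mapsto t^{\omega_l}\xi_l$ is unitary, so
$u(t)=u(1)$. The sub-mean-value inequality gives $u(0)\le u(1)$, which is
the claim.
\end{proof}

\subsection{The Determinant of a Square Channel}

\begin{proposition}\label{prop:det}
Let $G(x)$ be an $(n\times n)$ matrix of independent copies of $g$, and
write $\det G(x)=\sum_\beta c_\beta x^\beta$. Fix $0<\epsilon<z<1$. For
large $\rho$,
\[
\Pr\bigl(|c_\beta|^2\le\rho^{-nz}\text{ for all }|\beta|\le d\bigr)
\le\exp\{-(1-\epsilon)\,n^2S(z-\epsilon)\}.
\]
\end{proposition}

The proof finds weights for which many of the $c_\beta$ have monomial
initial forms in disjoint sets of variables. The quadratic weight is
modelled on Strassen's degeneration of matrix multiplication \cite{St}.

\begin{proof}
Index rows and columns by $0,\dots,n-1$, and let $\xi_{ij,\alpha}$ be the
Gaussian coefficients of entry $(i,j)$. Write $\alpha=(k,b)$, where $b$ is
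absent if $D=1$.

\emph{The monomials of $c_\beta$.} By \eqref{eq:triangular}, $c_\beta$ is
a homogeneous polynomial of degree $n$ in finitely many of these
variables. Its monomials have the form
\[
\prod_{i=0}^{n-1}\xi_{i\sigma(i),\alpha_i},\qquad
\sigma\text{ a permutation},\quad\sum_i\alpha_i\preceq\beta .
\]
Each such monomial with $\sum_i\alpha_i=\beta$ occurs, and its coefficient
has modulus $\prod_ia_{\alpha_i}$.

\emph{The weights.} Choose an integer linear form $\ell$ that is strictly
increasing for $\prec$ on $\{|\alpha|\le d\}$. Give $\xi_{ij,(k,b)}$ the
weight
\[
(nk+i+j)^2+b^2-\Lambda\,\ell(k,b).
\]
Take the integer $\Lambda$ so large that, for every $|\beta|\le d$, all
monomials of least weight in $c_\beta$ satisfy $\sum_i\alpha_i=\beta$.
The last term of the weight has the same total on all monomials with
this property.

Now let $\beta=(p-n+1,\,nb)$ with $p\ge n$ and $|\beta|\le d$. A monomial
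with $\sum_i\alpha_i=\beta$, where $\alpha_i=(k_i,b_i)$, satisfies
\[
\sum_i\bigl(nk_i+i+\sigma(i)\bigr)=np,\qquad\sum_ib_i=nb .
\]
By strict convexity of the square, its weight is least if
\begin{equation}\label{eq:diag}
nk_i+i+\sigma(i)=p\quad\text{and}\quad b_i=b\qquad\text{for all }i,
\end{equation}
and is strictly larger otherwise. System \eqref{eq:diag} has exactly one
solution: $\sigma(i)\equiv p-i\pmod n$ and $k_i=(p-i-\sigma(i))/n$. These
$k_i$ are nonnegative, because they are integers greater than $-1$.

So $\operatorname{in}c_\beta$ is a single product of $n$ distinct
variables. Each of these variables determines $(p,b)$ through
\eqref{eq:diag}. Different pairs $(p,b)$ therefore involve disjoint sets
of variables.

\emph{The estimate.} Let
\[
\mathcal{A}=\{\alpha=(k,b):\ k\ge1,\ \rho^{z-\epsilon}a_\alpha^2>1\}.
\]
For each $\alpha=(k,b)\in\mathcal{A}$ use the $n$ values
$p=nk,\dots,nk+n-1$. The resulting pairs $(p,b)$ are all distinct, and
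$|\beta|\le n|\alpha|\le nK\le d$. For these $p$, every $k_i$ in
\eqref{eq:diag} equals $k$ or $k-1$. By Lemma~\ref{lem:basis}(i),
$\rho^{nz/2}\operatorname{in}c_\beta$ is thus a product of $n$ standard
Gaussians and a constant $A_\beta$, with
\[
|A_\beta|^2\ge\bigl(\rho^za_\alpha^2/R^2\bigr)^n .
\]

Put $\theta=1-\epsilon/2$. We have $(1+u)^{-1}\le u^{-\theta}$, and
$\E|\xi|^{-2\theta}=\Gamma(1-\theta)$ for a standard Gaussian $\xi$. On
the event in the proposition, each factor $(1+\rho^{nz}|c_\beta|^2)^{-1}$
is at least $1/2$. Apply Markov's inequality to the product of these
factors over the chosen $\beta$, then Lemma~\ref{lem:compare}, and then
independence of the initial forms. The probability is at most
\[
\prod_\beta2\,\Gamma(1-\theta)^n|A_\beta|^{-2\theta}
\ \le\ \prod_{\alpha\in\mathcal{A}}
\bigl(\rho^{z-\epsilon}a_\alpha^2\bigr)^{-\theta n^2}
\]
for large $\rho$, since the factor $\rho^{\epsilon}$ absorbs the
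constants.

Finally, $\sum_{\alpha\in\mathcal{A}}\log(\rho^{z-\epsilon}a_\alpha^2)$
differs from $S(z-\epsilon)$ only by the terms with $k=0$. These total
$O(K^{D-1}\log\rho)$, which is $o(S(z-\epsilon))$. For $D=1$ this is
because $S/\log\rho\to\infty$, and for $D=2$ it follows from
\eqref{eq:Sasym}. The proposition follows.
\end{proof}

\subsection{Example}

Take $n=2$ and $D=1$. Up to constants, the initial forms of
$c_1,c_2,c_3,c_4$ are
\[
\xi_{00,1}\xi_{11,0},\qquad\xi_{01,1}\xi_{10,1},\qquad
\xi_{00,2}\xi_{11,1},\qquad\xi_{01,2}\xi_{10,2}.
\]
The two diagonals alternate and no variable is repeated. Almost every
coefficient of all four entries is used. This produces the factor $n^2$
in Proposition~\ref{prop:det}, where a single diagonal would give only
$n$.

\subsection{From Outage to Small Minors}

We need a Remez inequality that is also valid on the grid of tones.

\begin{lemma}\label{lem:remez}
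Fix $\eta>0$. For large $\rho$, a polynomial of degree at most $d$ that is
bounded by $M$ on a set of $\nu$-measure at least $\eta$ has all its
coefficients bounded by $\rho^{o(1)}M$. The $o(1)$ is uniform over the
polynomial and the set.
\end{lemma}

\begin{proof}
Let $D=1$. The set contains $d+1$ points whose consecutive gaps are at
least $\gamma=\eta/(2(d+1))$. For Lebesgue measure this is clear. On the
grid, take every $\lfloor\eta Q_1/(d+1)\rfloor$th point of the set, which
is possible by \eqref{eq:tones}. Lagrange interpolation at these points
bounds each coefficient by
\[
M\sum_{u=0}^d\frac{2^d}{\gamma^d\,u!\,(d-u)!}
=\frac{4^dM}{\gamma^d\,d!}\le(8e/\eta)^{d+1}M=\rho^{o(1)}M .
\]
For $D=2$, the values of the second coordinate whose slices have measure
at least $\eta/2$ form a set of measure at least $\eta/2$. Apply the case
$D=1$ on these slices, and then to each coefficient as a polynomial in the
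second coordinate.
\end{proof}

We can now prove the upper bound in Theorem~\ref{thm:main}(a).
Transposition does not change $I(H)$, so let $H$ be $(n\times m)$.

Let $\mathcal{G}$ be the event that
$|\xi_{ij,\alpha}|\le\rho(1+|\alpha|)$ for all $i,j,\alpha$. Its
complement has probability at most $e^{-\rho}$ for large $\rho$. On
$\mathcal{G}$, inequality \eqref{eq:growth} bounds every entry of $H$ by
$\rho e^{Cs}$ on the polydisc of radius $s$.

Let $F=\sum_\beta c_\beta x^\beta$ be an $(n\times n)$ minor of $H$.
Cauchy's estimate with $s=|\beta|$ gives
$|c_\beta|\le n!\,\rho^n(e^{nC}/|\beta|)^{|\beta|}$. Hence
\begin{equation}\label{eq:tail}
\sum_{|\beta|>d}|c_\beta|\le\rho^{\,n-4n+o(1)}\le\rho^{-n}.
\end{equation}

Suppose that $I(H)<r\log\rho$, and fix a small $\delta>0$. The integrand
in $I(H)$ is nonnegative. It is therefore at most $(r+\delta)\log\rho$ on
a set of $\nu$-measure at least $\delta/(r+\delta)$. By the Cauchy--Binet
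formula,
\[
\det(I+\rho HH^\dagger)\ge\rho^n|F|^2,
\]
so $|F|^2\le\rho^{r+\delta-n}$ on that set. By \eqref{eq:tail} we may
apply Lemma~\ref{lem:remez} to the Taylor polynomial of $F$ of degree $d$.
We conclude that, on $\mathcal{G}$, outage forces
\begin{equation}\label{eq:small}
|c_\beta|^2\le\rho^{r+2\delta-n}=\rho^{-nz}\quad(|\beta|\le d),
\qquad z=y-2\delta/n,
\end{equation}
for every $(n\times n)$ minor.

Consider the $m$ minors formed from $n$ cyclically consecutive columns.
The columns are independent, and each lies in exactly $n$ of these minors.
Finner's inequality \cite{Fi} states that if each of a set of independent
variables enters at most $n$ of the nonnegative functions $f_w$, then
$\E\prod_wf_w\le\prod_w(\E f_w^n)^{1/n}$. Apply it to the indicator
functions of \eqref{eq:small}, and use Proposition~\ref{prop:det} with
$\delta$ in place of $\epsilon$. This gives
\[
\Pout(r)\le e^{-\rho}+
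\exp\Bigl\{-\frac mn(1-\delta)\,n^2S(z-\delta)\Bigr\}.
\]
The first term is negligible, because $S$ is bounded by a power of
$\log\rho$. Taking $\delta$ small relative to $\epsilon$ completes the
proof of Theorem~\ref{thm:main}(a).

\section{Codes Attaining the Tradeoff}\label{sec:codes}

The codes are a variant of the parallel-channel codes of
\cite{YBR,Lu,EK}, and the distance argument is a form of the one in
\cite{TV,EK}. Those works keep the number of blocks fixed. Here it grows,
so the dependence of the constants on $Q$ has to be controlled. We do this
by taking a radical extension as the center.

\subsection{The Underlying Division Algebra}

Let $T=n_t$. Fix a cyclic division algebra $\mathbb{D}$ of degree $T$ with
center $\Q(\imath)$, together with its natural order $\mathcal{O}$, as in
\cite{EKPKL}. In the regular representation, $\mathcal{O}$ is a free
$\Z[\imath]$-module of rank $T^2$. It consists of $(T\times T)$ matrices
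whose entries are algebraic integers, and the determinant is the reduced
norm.

Let $Q'$ be the least integer that is at least $Q$ and coprime to $T$, so
that $Q'\le Q+T$. Put $\vartheta=3^{1/Q'}$ and
$\zeta=e^{2\pi\imath/Q'}$. By Eisenstein's criterion at the Gaussian prime
$3$, the field $\mathbb{F}=\Q(\imath,\vartheta)$ has degree $Q'$ over
$\Q(\imath)$. As this degree is coprime to $T$, the algebra
$\mathbb{D}\otimes\mathbb{F}$ is again a division algebra
\cite[Ch.~13]{Pi}.

For $U_0,\dots,U_{Q'-1}\in\mathcal{O}$, not all zero, put
$U(v)=\sum_jU_jv^j$. The polynomial $\det U(v)$ has coefficients in
$\Z[\imath]$. Its value at $\vartheta$ is the reduced norm of a nonzero
element of $\mathbb{D}\otimes\mathbb{F}$, and is therefore nonzero. Taking
the norm from $\mathbb{F}$ to $\Q(\imath)$ gives
\begin{equation}\label{eq:nvd}
\prod_{q=0}^{Q'-1}\bigl|\det U(\vartheta\zeta^q)\bigr|^2\ge1 .
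\end{equation}

\subsection{The Space-Time Code}

Let $M=\lceil\rho^{r/(2T)}\rceil$. In a fixed basis of $\mathcal{O}$, let
the coordinates of each $U_j$ range over
$\{a+\imath b:\ a,b\in\Z,\ 0\le a,b<M\}$. On tone $q$, where $0\le q<Q$,
transmit
\[
X_q=\kappa\,U(\vartheta\zeta^q).
\]
Since $|\vartheta^j|\le3$, we have $\|U(\vartheta\zeta^q)\|_F\le CQ'M$.
Choose $\kappa^2=\rho/(CQ'M)^2$. Then $\|X_q\|_F^2\le\rho$, and
$\kappa^2=\rho^{1-r/T-o(1)}$ by \eqref{eq:tones}. The number of codewords
is $M^{2T^2Q'}\ge\rho^{rQT}$.

\subsection{Proof of Optimality}

Let $\Delta_q$, $0\le q<Q'$, be the blocks of the difference of two
codewords, including the blocks that are not transmitted. Each satisfies
$\|\Delta_q\|_F^2\le4\rho$. At most $T$ blocks are not transmitted and
$Q\to\infty$, so \eqref{eq:nvd} gives
\[
\prod_{q<Q}|\det\Delta_q|^2\ge\rho^{(T-r-o(1))Q}.
\]
Write $H_q=H(x_q)$, and let $d_E^2=\sum_{q<Q}\|H_q\Delta_q\|_F^2$ be the
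squared distance at the receiver. Since
$\Delta_q^\dagger\Delta_q\preceq4\rho I$,
\[
\det(I+\rho H_q^\dagger H_q)\,|\det\Delta_q|^2
=\det\bigl(\Delta_q^\dagger\Delta_q
+\rho\,\Delta_q^\dagger H_q^\dagger H_q\Delta_q\bigr)
\le(4\rho)^T(1+d_E^2)^T .
\]
Multiply these inequalities over $q<Q$. If $I(H)\ge(r+\delta)\log\rho$, we
obtain $d_E^2\ge\rho^{\delta/T-o(1)}$ for every pair of codewords.

A maximum-likelihood error then requires noise energy at least $d_E^2/4$
for some pair. The noise has $n_rTQ=\rho^{o(1)}$ complex dimensions, so
the Chernoff bound gives
\[
P_e\le\Pout(r+\delta)+\exp\{-\rho^{\delta/(2T)}\}.
\]
The second term is negligible. Part (a), with $\delta$ small, now yields
part (c). This completes the proof of Theorem~\ref{thm:main}.

\section{The Cooperative-Relay Network}\label{sec:relay}

Consider the network of \cite{EK}, with a source, $N-1$ half-duplex relays
and a destination. Let every node have $n$ antennas. Let the links be
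independent copies of the $(n\times n)$ channel of
Section~\ref{sec:channel}. Each node obeys the power constraint for every
channel realization.

We use the fixed schedule that spends equal time in each of the $2^{N-1}$
listen/transmit modes. For a cut and a mode, form the matrix from the
transmitting nodes on the source side to the listening nodes on the
destination side. Let $I_{\mathrm{hd}}$ be the minimum over cuts of the
average over modes of $I(\cdot)$ evaluated at this matrix.

With long blocks, quantize-map-and-forward relaying achieves
$I_{\mathrm{hd}}$ to within a constant that depends only on $N$ and $n$.
It needs channel knowledge only at the destination \cite{ADT,LKEC}. It
therefore suffices to bound the outage probability of $I_{\mathrm{hd}}$.

\begin{theorem}\label{thm:relay}
Let $N\ge2$, $0<r<n$, $y=1-r/n$ and $0<\epsilon<y$. For large $\rho$,
\[
\Pr(I_{\mathrm{hd}}<r\log\rho)\le
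\exp\{-(1-\epsilon)\,Nn^2S(y-\epsilon)\}.
\]
Every scheme of multiplexing gain $r$, even one with full-duplex relays,
has $P_e\ge\exp\{-Nn^2S(y+\epsilon)\}$. In particular, under (B) the
optimal tradeoff is \eqref{eq:law} with $n_t=Nn$ and $n_r=n$.
\end{theorem}

Under flat fading, a single half-duplex relay with $n\ge2$ falls short of
the full-duplex DMT \cite{KV}. With continuous scattering that loss
disappears. The use of a fixed schedule follows the single-antenna result
of \cite{PAT}.

\begin{proof}
For the converse, apply Section~\ref{sec:converse} to the $Nn^2$ scalar
links into the destination.

For the direct part, fix a cut. Select $N$ links that cross it: the direct
link, and one link for each relay. For a relay on the source side select
its link to the destination, and for any other relay select its link from
the source. Call these links $H_0,\dots,H_{N-1}$, with $H_0$ the direct
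link, and put
\[
Z_i=\Bigl(1-\frac{I(H_i)}{n\log\rho}\Bigr)^+\in[0,1].
\]
In a uniformly random mode, $H_0$ is active, and the other selected links
are active independently with probability $1/2$.

Passing to a submatrix cannot increase $I(\cdot)$. The value of the cut is
therefore at least $n(1-\bar Z)\log\rho$, where $\bar Z$ is the average
over modes of the least $Z_i$ among the active links.

We claim that $\bar Z\le\frac1N\sum_iZ_i$. Fix a level $s$, and let $u$ be
the number of indices with $Z_i\le s$. The least active value exceeds $s$
with probability $0$ if $Z_0\le s$. Otherwise $u\le N-1$ and this
probability is $2^{-u}$, which is at most $(N-u)/N$ because
$2^u(N-u)\ge(1+u)(N-u)\ge N$. Integrating over $s$ proves the claim.

Outage of the cut thus implies $\sum_iZ_i>Ny$. Round each $Z_i$ down to a
multiple $z_i$ of a small $\delta$. This leaves finitely many
possibilities, each with $\sum_iz_i\ge N(y-\delta)$. By
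Theorem~\ref{thm:main}(a),
\[
\Pr(Z_i\ge z_i)\le\exp\{-(1-\delta)\,n^2S(z_i-3\delta/2)\}.
\]
For $z_i\le\delta$ this bound is trivial, since $S$ vanishes at a fixed
negative argument when $\rho$ is large.

The $Z_i$ are independent and $S$ is convex. Each possibility therefore
has probability at most $\exp\{-(1-\delta)Nn^2S(y-5\delta/2)\}$. A union
bound over the possibilities and the cuts, with $\delta$ small, completes
the proof.
\end{proof}

\section{Limits of the Results}

The results concern the leading term of the exponent. The error terms in
\eqref{eq:law} decay slowly, so it should not be read as an approximation
at moderate SNR.

Some growth in the number of tones is necessary. By \v{S}id\'ak's
inequality \cite{Si}, all entries are in a deep fade on all $Q$ tones with
probability at least $\rho^{-O(Q)}$. So \eqref{eq:law} cannot hold unless
$Q$ is at least of order $K^D$, and the first condition in
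\eqref{eq:tones} asks for only slightly more. The tradeoff when $Q$ is of
exactly that order is not determined here. Neither is the tradeoff for
delay profiles with unbounded support. For the relay network, the scheme
that attains Theorem~\ref{thm:relay} uses long random codes and is not
explicit.

\end{document}
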